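\documentclass[10pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\kod}{\operatorname{kod}}

\begin{document}

\title[K\"ahler manifolds with nonvanishing vector fields]
{A short proof of the structure theorem for K\"ahler manifolds with nonvanishing vector fields}
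\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Amor\'os, Manjar\'{\i}n and Nicolau on compact
K\"ahler manifolds with a locally free holomorphic $\C^s$-action. After a small deformation
and a finite covering, such a manifold becomes a topologically trivial suspension over a
torus, with a fiber on which every holomorphic vector field has a zero. It becomes a product
if the Kodaira dimension is nonnegative. The proof chooses a covering first and then deforms
once, by perturbing a linear projection. It needs no induction and includes the projective
case. The original statement also asserts that the covering is Abelian. We show that this is
false, already for a projective fourfold. Our covering is Galois with solvable group, and this
is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article concerns compact K\"ahler manifolds on which $\C^s$ acts holomorphically and
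locally freely. Equivalently, they carry $s$ commuting holomorphic vector fields that are
linearly independent at every point. The model for their structure is the following result,
stated by E.~Calabi and established through work of Y.~Matsushima, F.~Bogomolov and
D.~Lieberman (see the introduction of \cite{AMN} for its history).

\begin{theorem}[Calabi \cite{Cal}]\label{thm:calabi}
A compact K\"ahler manifold with $c_1=0$ has a finite \'etale Galois covering with solvable
group which is a product $F\times T$, where $T$ is a complex torus and $b_1(F)=0$.
\end{theorem}

J.~Amor\'os, M.~Manjar\'{\i}n and M.~Nicolau \cite[Theorem 0.3]{AMN} removed the hypothesis on
$c_1$, at the price of a small deformation of the complex structure. Our purpose is to give a
short proof of their theorem. One word of it has to be changed, because \emph{the statement in
\cite{AMN} is false as it stands}: it asserts that the covering in part (b) below is Abelian.
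We prove all its other assertions, with a covering that is \emph{solvable}, meaning Galois with
solvable group.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold with a locally free holomorphic $\C^s$-action.
\begin{enumerate}[\rm (a)]
\item $X$ has arbitrarily small deformations that are suspensions over $s$-dimensional tori.
\item There are an arbitrarily small deformation $X_\epsilon$ of $X$, a finite solvable covering
$X'_\epsilon\to X_\epsilon$, a torus $T'$ of dimension $s'\geq s$ and a compact K\"ahler
manifold $F$ with $\kod(F)=\kod(X)$, such that:
\begin{enumerate}[\rm (i)]
\item if $\kod(X)\geq 0$, then $X'_\epsilon=F\times T'$;
\item if $\kod(X)=-\infty$, then $X'_\epsilon$ is a topologically trivial suspension over $T'$
with fiber $F$;
\item every vector field on $F$ has a zero, and is identically zero if $\kod(X)\geq0$.
\end{enumerate}
If $X$ is projective, one can take $X_\epsilon=X$.
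\item If condition {\rm (iii)} is omitted, then {\rm (b)} holds with an Abelian covering.
\end{enumerate}
\end{theorem}

Here $\kod$ is the Kodaira dimension, and suspensions are recalled in
Definition~\ref{def:susp}. The next result shows that nothing better can be said about the
Galois group in (b).

\begin{theorem}\label{thm:sharp}
For every finite solvable group $H$ there is a projective manifold $X$, with $\kod(X)=0$ and a
nonvanishing vector field, such that the group of every Galois covering
$X'_\epsilon\to X_\epsilon$ satisfying {\rm (i)} and {\rm (iii)} maps onto $H$. For the
symmetric group $H=S_3$ one can take $\dim X=4$.
\end{theorem}

The only earlier proof of the structure theorem that we know is the one in \cite{AMN}. It is an
induction in which deformations alternate with coverings, and it is carried out a second time
for projective manifolds. It uses the characterization of K\"ahler suspensions in \cite{Man},
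which rests on Blanchard's criterion, as well as Fujiki's uniruledness theorem and an analysis
of Seifert fibrations. None of these is needed here.

We begin by choosing a solvable covering $Y$ of $X$ with as many independent nonvanishing vector
fields as possible. These fields span a rational subspace of $H_1(Y,\R)$, and every linear
projection onto that subspace defines a complex structure on $Y$. A rational projection gives a
suspension, a complex linear one gives back $Y$, and an equivariant one gives a structure that
descends to $X$. So it suffices to approximate a complex linear projection by a rational one and
to average over the Galois group. A nonvanishing vector field on the fiber would contradict the
choice of $Y$.

As in \cite{AMN}, the main external input is the theorem of Fujiki and Lieberman on automorphism
groups (Theorem~\ref{thm:FL}). We also use three classical facts. Small deformations of compact
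K\"ahler manifolds are K\"ahler \cite{KS}. The Kodaira dimension is unchanged by finite \'etale
coverings \cite[\S5]{Ue}. Every subtorus of an Abelian variety has a complement up to isogeny
(Poincar\'e, see \cite[\S5.3]{BL}). No result of \cite{AMN} is assumed.

Several of the ideas are borrowed. Our deformations are the tangential deformations of
\cite{AMN}, described by charts. The perturbation of periods goes back to Tischler \cite{Ti}, and
was applied to this problem in \cite{Man} and \cite[Theorem 6.3]{AMN}. The use of central vector
fields, and of Poincar\'e's theorem in the projective case, follows \cite{AMN}; for the latter see
also the Nishi--Matsumura theorem in \cite{Br}. Maximizing an invariant over coverings is a
familiar device when $c_1=0$ (cf.\ \cite{CGGN}), and equivariant deformations of torus fibrations
are used in \cite{CHL}. What we add is the arrangement of these ideas into a single step, and the
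correction of the statement.

Throughout, manifolds are connected, coverings are finite and unramified, and vector fields are
holomorphic. We regard the latter as real vector fields, on which $i$ acts by the complex
structure. The fiber $F$ is allowed to be a point. Numbered references to \cite{AMN} are to the
arXiv version.

%%%%%%% SECTION 1

\section{Automorphisms and vector fields on K\"ahler manifolds}\label{sec:aut}

Let $M$ be a compact K\"ahler manifold, $\mf h=\mf h_M$ its Lie algebra of vector fields, and
$\mf z$ the center of $\mf h$. Put
$$
V=H_1(M,\R)=H^0(M,\Omega^1_M)^*.
$$
This is a complex vector space containing the lattice $V_\Z$ of integral classes, and
$\Alb(M)=V/V_\Z$. The differential of the Albanese map is a closed holomorphic $V$-valued
$1$-form $\theta$, whose integral over a loop is the class of that loop.

For $v\in\mf h$ the function $\theta(v)$ is holomorphic, hence constant. We thus have a linear
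map $\theta\colon\mf h\to V$. We denote its kernel by $\mf h^1$ and set
$$
r(M)=\dim_\C\theta(\mf h).
$$
A vector field outside $\mf h^1$ has no zeros, so $r(M)\leq\dim M$. The group $G=\Aut^0(M)$ acts
on $\Alb(M)$ by translations, through a homomorphism $\Phi\colon G\to\Alb(M)$ with differential
$\theta\colon \mf h\to V$.

\begin{theorem}[Fujiki {\cite[Theorem 5.5]{Fu}}, Lieberman {\cite[Theorem 3.12]{Li}}]
\label{thm:FL}
The image of $\Phi$ is a compact subtorus. The kernel of $\Phi$ has finitely many components, and
its identity component $L$ is a linear algebraic group.
\end{theorem}

In particular $L$ has Lie algebra $\mf h^1$, the quotient $G/L$ is compact, and $\theta(\mf h)$ is
a rational subspace of $V$.

The two lemmas of this section are known, and we include their short proofs. For the first, see
\cite[Corollary 14.8]{Ue}, \cite{CL}, \cite{Lic} and \cite{Mat}.

\begin{lemma}\label{lem:zeros}
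\begin{enumerate}[\rm (i)]
\item $G$ acts trivially on $H^0(M,K_M^{\otimes m})$ for all $m\geq1$.
\item A vector field has a zero if and only if it belongs to $\mf h^1$.
\item If $\kod(M)\geq0$, then $\mf h^1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $m$-canonical form $\sigma$ defines a measure $|\sigma|^{2/m}$. Its total mass is invariant
under automorphisms. As a function of $\sigma$ it is continuous, homogeneous, and positive for
$\sigma\neq0$. Hence, for $v\in\mf h$, the entire map $t\mapsto\exp(tv)^*\sigma$ is bounded, and
therefore constant. This proves (i).

Let $v\in\mf h^1$, let $\xi$ be its $(1,0)$-part, and let $\omega$ be a K\"ahler form. The
$(0,1)$-form $\iota_\xi\omega$ is $\bar\partial$-closed. It is orthogonal to $\bar\eta$ for every
holomorphic $1$-form $\eta$, because $\eta(\xi)=0$. By Hodge theory
$\iota_\xi\omega=i\bar\partial f$ for a smooth function $f$, and then $\bar\xi f=|\xi|^2$. If
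$\mu$ is a finite measure invariant under the complex flow of $v$, we get
$$
\int_M|\xi|^2\,d\mu=\int_M\bar\xi f\,d\mu=0,
$$
so $v$ vanishes on the support of $\mu$. An invariant probability measure always exists, since
$\C$ is Abelian and $M$ is compact (Markov--Kakutani). This gives (ii). If $\kod(M)\geq0$, then
by (i) we may take $\mu=|\sigma|^{2/m}$ with $\sigma\neq0$. This measure has full support, which
gives (iii).
\end{proof}

The second lemma is the K\"ahler analogue of Rosenlicht's decomposition of an algebraic group
\cite{Ro}. The first half of the proof is F.~Touzet's argument from
\cite[Proposition 1.6]{AMN}.

\begin{lemma}\label{lem:center}
\begin{enumerate}[\rm (i)]
\item $\theta(\mf z)=\theta(\mf h)$.
\item If $v\in\mf z$ and $\theta(v)$ is rational, then $\exp(mv)\in\exp(\mf z\cap\mf h^1)$ for
some integer $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every holomorphic map from the compact connected manifold $G/L$ to an affine variety is
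constant. We use this twice.

Let $N$ be the normalizer of the algebraic subgroup $\Ad(L)$ in $\operatorname{GL}(\mf h^1)$. The
group $N/\Ad(L)$ is affine \cite[\S11.5]{Hu}, so the map $G/L\to N/\Ad(L)$ induced by $\Ad$ is
constant. Thus every coset of $L$ contains an element $c$ that centralizes $L$. For such an
element, $x\mapsto cxc^{-1}x^{-1}$ defines a holomorphic map $G/L\to L$. This map is constant
too, so $c$ lies in the center $Z$ of $G$. Therefore $G=ZL$ and $\Phi(Z)=\Phi(G)$, which gives
(i).

It also follows that $Z\cap L$ is the center of $L$. This is an algebraic group, so it has
finitely many components, and its identity component is $\exp(\mf z\cap\mf h^1)$. For $v$ as in
(ii), some power of $\exp(v)$ lies in $\ker\Phi$. A further power lies in $Z\cap L$, and a
further one in its identity component.
\end{proof}

%%%%%%% SECTION 2

\section{Tangential deformations and suspensions}\label{sec:def}

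\begin{definition}\label{def:susp}
Let $\Lambda$ be a lattice in a complex vector space $\mf a$, let $F$ be a compact complex
manifold, and let $\rho\colon\Lambda\to\Aut(F)$ be a homomorphism. The \emph{suspension} with
monodromy $\rho$ is the quotient $F\times_\Lambda\mf a$ of $F\times\mf a$ by
$(x,v)\sim(\rho(\lambda)x,v+\lambda)$. It is a bundle over the torus $\mf a/\Lambda$ with fiber
$F$.
\end{definition}

We keep the notation of Section~\ref{sec:aut}, and fix an Abelian subalgebra $\mf a\subset\mf h$
with $\mf a\cap\mf h^1=0$. By Lemma~\ref{lem:zeros}(ii), this condition says that $\mf a$ acts
locally freely. A \emph{flat connection} is a smooth closed $\mf a$-valued $1$-form $\alpha$ on
$M$ such that $\alpha(v)=v$ for all $v\in\mf a$. For instance, every real linear left inverse
$p\colon V\to\mf a$ of $\theta|_{\mf a}$ gives a flat connection $p\theta$. Its group of periods
is $p(V_\Z)$, and it is holomorphic if $p$ is complex linear.

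Cover $M$ by balls $U_j$ carrying holomorphic submersions $z_j$ whose fibers are open pieces of
the orbits of $\mf a$. Given a flat connection $\alpha$, let $t_j\colon U_j\to\mf a$ be its
primitive vanishing at the center of $U_j$. The maps $(z_j,t_j)$ are local diffeomorphisms, and
on overlaps they are locally related by
\begin{equation}\label{eq:charts}
z_k=g_{kj}(z_j),\qquad t_k=t_j+c_{kj},
\end{equation}
where $g_{kj}$ is holomorphic and independent of $\alpha$, and $c_{kj}$ is constant. They
therefore define a complex manifold $M_\alpha$, which is $M$ itself if $\alpha$ is holomorphic.
Three properties can be read from the charts.
\begin{enumerate}[(P1)]
\item The form $\alpha$ and the action of $\mf a$ are holomorphic on $M_\alpha$. Indeed
$\alpha=dt_j$, and $\mf a$ acts by translating $t_j$.
\item If $\gamma\in\Aut(M)$ satisfies $\gamma_*\mf a=\mf a$ and
$\gamma^*\alpha=\gamma_*\circ\alpha$, then $\gamma\in\Aut(M_\alpha)$. Indeed $z_k\circ\gamma$ is
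locally a holomorphic function of $z_j$, and $t_k\circ\gamma$ is locally a complex affine
function of $t_j$.
\item The manifolds $M_{p\theta}$ form a holomorphic family over the complex affine space of all
real linear left inverses $p$. Indeed $c_{kj}$ is a complex affine function of $p$, so the maps
$(z_j,t_j,p)$ are holomorphic charts for the total space.
\end{enumerate}
Thus, if $p$ is close to a complex linear left inverse $p_0$, then $M_{p\theta}$ is a small
deformation of $M$, and so it is K\"ahler.

\begin{proposition}\label{prop:susp}
Let $\alpha$ be a flat connection whose periods form a lattice $\Lambda$ in $\mf a$.
\begin{enumerate}[\rm (i)]
\item $M_\alpha=F\times_\Lambda\mf a$, where $F$ is a compact leaf of $\ker\alpha$ and the
monodromy is $\rho(\lambda)=\exp(-\lambda)|_F$.
\item If $F$ is K\"ahler and $\rho(\Lambda)\subset\Aut^0(F)$, then
$$
\kod(M)=\kod(F)\qquad\text{and}\qquad r(M)\geq\dim\mf a+r(F).
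$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Integration of $\alpha$ gives a holomorphic submersion $\pi\colon M_\alpha\to\mf a/\Lambda$
with $\pi(\exp(v)x)=\pi(x)+v$. It is surjective on fundamental groups, so $F=\pi^{-1}(0)$ is
connected. The map $(x,v)\mapsto\exp(v)x$ induces a biholomorphism
$F\times_\Lambda\mf a\to M_\alpha$.

(ii) A holomorphic tensor field on $M_\alpha$ is $\mf a$-invariant exactly when its coefficients
in the charts $(z_j,t_j)$ are locally holomorphic functions of $z_j$ alone. Neither this
condition nor the Jacobian matrices of \eqref{eq:charts} depend on $\alpha$. Now
$M=M_{p_0\theta}$ for a complex linear $p_0$. Keeping the coefficients, we obtain a linear
bijection between the $\mf a$-invariant holomorphic tensor fields of any given type on $M_\alpha$
and those on $M$. This bijection preserves zeros.

The invariant $m$-canonical forms on $M_\alpha=F\times_\Lambda\mf a$ correspond to the
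$m$-canonical forms on $F$ fixed by $\rho(\Lambda)$. By Lemma~\ref{lem:zeros}(i), all
$m$-canonical forms on $F$ are fixed, and all those on $M$ are invariant. Hence $M$ and $F$ have
the same plurigenera.

By Lemma~\ref{lem:center}(i), $\mf h^1_F$ has a complement $\mf b$ contained in the center of
$\mf h_F$. The group $\Aut^0(F)$ fixes $\mf b$ pointwise. So $\mf b\oplus\mf a$ descends from
$F\times\mf a$ to a space of invariant vector fields on $M_\alpha$, whose nonzero elements vanish
nowhere. The corresponding subspace of $\mf h_M$ has dimension $r(F)+\dim\mf a$, and it meets
$\mf h^1_M$ trivially by Lemma~\ref{lem:zeros}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (a)}]
Take $M=X$, let $\mf a\cong\C^s$ be the Lie algebra of the action, and fix a complex linear left
inverse $p_0$ of $\theta|_{\mf a}$. Approximate $p_0$ by a real linear map $q\colon V\to\mf a$
that sends $V_\Z$ into $(\Q+i\Q)^s$. Then $e=q\theta|_{\mf a}$ is a real automorphism of $\mf a$
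close to the identity. In particular $q$ is onto, so $q(V_\Z)$ is a lattice. The map $p=e^{-1}q$
is a left inverse of $\theta|_{\mf a}$ close to $p_0$, and $p(V_\Z)$ is again a lattice. By
Proposition~\ref{prop:susp}(i), $X_{p\theta}$ is a suspension over $\mf a/p(V_\Z)$.
\end{proof}

%%%%%%% SECTION 3

\section{The structure theorem}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (b)} and {\rm (c)}]
Among the solvable coverings $Y\to X$, including the trivial one, choose one for which $r(Y)$ is
maximal. This is possible because $r(Y)\leq\dim X$. We have $r(Y)\geq r(X)\geq s$. Let $\Gamma$
be the Galois group. From now on $\mf h,\mf h^1,\mf z,V$ and $\theta$ refer to $Y$. The group
$\Gamma$ acts on these spaces, and $\gamma^*\theta=\gamma_*\circ\theta$ for $\gamma\in\Gamma$.

Since $\Gamma$ is finite, $\mf z\cap\mf h^1$ has a $\Gamma$-invariant complex complement $\mf a$
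in $\mf z$. By Lemma~\ref{lem:center}(i), $\theta$ maps $\mf a$ isomorphically onto
$\theta(\mf h)$. We thereby regard $\mf a$ as a rational, complex, $\Gamma$-invariant subspace of
$V$, of dimension $s'=r(Y)$.

\smallskip
\emph{Step 1: the deformation.}
Choose a complex linear projection $p_0\colon V\to\mf a$. Since $\mf a$ is rational, there are
rational projections $p\colon V\to\mf a$ arbitrarily close to $p_0$. If $X$ is projective, then
$\Alb(Y)$ is an Abelian variety, and by Poincar\'e's theorem we can choose $p_0$ rational and
take $p=p_0$. Now replace both projections by their averages over $\Gamma$. Then $p_0$ is still
complex linear, $p$ is still rational and close (or equal) to $p_0$, and both are equivariant.

By (P2) and (P3), $\Gamma$ acts freely and holomorphically on the family of deformations of $Y$
parametrized by the equivariant projections. Setting $\alpha=p\theta$, we conclude that
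$$
X_\epsilon=Y_\alpha/\Gamma
$$
is an arbitrarily small deformation of $X$, equal to $X$ in the projective case. The periods of
$\alpha$ form a $\Gamma$-invariant lattice $\Lambda=p(V_\Z)$, made of rational vectors of
$\mf a$. By Proposition~\ref{prop:susp}(i) we have $Y_\alpha=F\times_\Lambda\mf a$. The fiber $F$
is K\"ahler because $Y_\alpha$ is.

\smallskip
\emph{Step 2: the covering.}
Apply Lemma~\ref{lem:center}(ii) to a basis of $\Lambda$. We get an integer $m\geq1$ and a real
linear map $u\colon\mf a\to\mf z\cap\mf h^1$ such that
\begin{equation}\label{eq:u}
\exp(\lambda)=\exp(u(\lambda))\qquad\text{for all }\lambda\in m\Lambda.
\end{equation}
Put $T'=\mf a/m\Lambda$ and $X'_\epsilon=F\times_{m\Lambda}\mf a$. This is the covering of
$Y_\alpha$ defined by the kernel of the period map $\pi_1(Y)\to\Lambda/m\Lambda$. Conjugation by
$\pi_1(X)$ acts on $V_\Z$ through $\Gamma$, and $p$ is equivariant, so this kernel is normal in
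$\pi_1(X)$. Hence $X'_\epsilon\to X_\epsilon$ is Galois. Its group is an extension of $\Gamma$ by
$\Lambda/m\Lambda$, and is therefore solvable.

Let $w\in\mf z\cap\mf h^1$. Its flow fixes $\mf a$ and $\theta$, so it consists of automorphisms
of $Y_\alpha$, by (P2). It preserves $F$, because $\alpha(w)=0$. Thus $\exp(w)|_F\in\Aut^0(F)$,
and by \eqref{eq:u} the monodromy of $X'_\epsilon$ lies in $\Aut^0(F)$. Again by \eqref{eq:u},
the map
$$
X'_\epsilon\longrightarrow F\times T',\qquad [x,v]\longmapsto\big(\exp(u(v))\,x,\,[v]\big)
$$
is well defined, and it is a diffeomorphism over $T'$. This proves (ii). If $\kod(X)\geq0$, then
$\mf h^1=0$ by Lemma~\ref{lem:zeros}(iii). In that case $u=0$ and the map is a biholomorphism,
which proves (i).

\smallskip
\emph{Step 3: the fiber.}
Let $Y'\to Y$ be the covering of Step 2, with the undeformed complex structure, and lift $\mf a$
and $\alpha$ to $Y'$. Then $Y'_\alpha=X'_\epsilon$, and Proposition~\ref{prop:susp}(ii) gives
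\begin{equation}\label{eq:final}
\kod(F)=\kod(Y')=\kod(X),\qquad r(Y')\geq r(Y)+r(F).
\end{equation}
But $Y'\to X$ is a solvable covering, so $r(Y')\leq r(Y)$ by the choice of $Y$. Hence $r(F)=0$,
that is, $\mf h_F=\mf h^1_F$. Lemma~\ref{lem:zeros}(ii) and (iii), applied to $F$, now give
(iii). This completes the proof of (b).

\smallskip
The maximality of $r(Y)$ was used only to obtain (iii). If we run the same argument with $Y=X$,
the Galois group is $\Lambda/m\Lambda$, and we obtain (c).
\end{proof}

\begin{remarks}
(a) Suppose that $r(Y')=r(X)$ for every Abelian covering $Y'$ of $X$. Then \eqref{eq:final} with
$Y=X$ gives $r(F)=0$. For such manifolds the statement of \cite{AMN} holds unchanged, with an
Abelian covering.

(b) For projective $X$, the deformation in Theorem~\ref{thm:main}(a) can also be omitted when
$s=r(X)$, by Step 1 with $Y=X$. For $s<r(X)$ it may be needed, as a simple Abelian surface with
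$s=1$ shows.
\end{remarks}

%%%%%%% SECTION 4

\section{Flat manifolds with no Abelian splitting}\label{sec:examples}

This section is not used in the proof of Theorem~\ref{thm:main}. A group is \emph{poly-$\Z$} if
it has a finite subnormal series with infinite cyclic quotients. Subgroups and extensions of
poly-$\Z$ groups are poly-$\Z$, and a nontrivial poly-$\Z$ group maps onto $\Z$.

\begin{proposition}\label{prop:flat}
Let $X=\C^n/\Pi$ be a compact flat K\"ahler manifold such that $\Pi$ is poly-$\Z$, and let $H$ be
the group of linear parts of the elements of $\Pi$. Suppose that a Galois covering $X'_\epsilon$
of a deformation $X_\epsilon$ of $X$ is a product $F\times T'$, where $T'$ is a torus and $F$ is a
K\"ahler manifold with $\mf h_F=0$. Then the Galois group maps onto $H$.
\end{proposition}

\begin{proof}
The real first Chern class of $X$ is zero, hence so are those of $X_\epsilon$, $X'_\epsilon$ and
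$F$. By Yau's theorem \cite{Yau}, $F$ has a Ricci-flat K\"ahler metric. By Bochner's formula its
holomorphic $1$-forms are then parallel, so they give rise to holomorphic vector fields. Thus
$b_1(F)=0$. As $\pi_1(F)$ is a subgroup of the poly-$\Z$ group $\Pi$, it must be trivial.

Therefore $\pi_1(X'_\epsilon)$ is an Abelian subgroup of finite index in $\Pi$. It contains a
lattice of translations, and its elements commute with that lattice, so their linear parts are
trivial. Hence $\Pi\to H$ factors through $\Pi/\pi_1(X'_\epsilon)$.
\end{proof}

\begin{example}[A projective fourfold]\label{ex:S3}
Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. Define automorphisms of $E^4$ by
\begin{align*}
\sigma(z_1,z_2,z_3,z_4)&=(z_1,\ z_2+\tfrac13,\ \zeta z_3,\ \zeta^2z_4),\\
\tau(z_1,z_2,z_3,z_4)&=(z_1+\tfrac12,\ -z_2,\ z_4,\ z_3).
\end{align*}
They satisfy $\sigma^3=\tau^2=1$ and $\tau\sigma\tau=\sigma^{-1}$, so they generate $S_3$. The
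linear parts form a group isomorphic to $S_3$ as well. The action is free, since the three
involutions translate $z_1$ by $\frac12$ and $\sigma^{\pm1}$ translates $z_2$ by $\pm\frac13$. So
$X=E^4/S_3$ is a flat projective manifold with $\kod(X)=0$, and $\partial/\partial z_1$ descends
to a nonvanishing vector field on it.

The group $\Pi=\pi_1(X)$ acts on the coordinate $z_1$ through a lattice of translations. The
kernel of this action consists of lifts of powers of $\sigma$, and it acts on $z_2$ through a
lattice of translations. The kernel of this second action is the lattice $\Z[\zeta]^2$ of
translations in $(z_3,z_4)$. Hence $\Pi$ is poly-$\Z$. By Proposition~\ref{prop:flat}, no Abelian
covering of a deformation of $X$ satisfies (i) and (iii) of Theorem~\ref{thm:main}(b).
\end{example}

\begin{remark}
The example contradicts the word ``Abelian'' in Theorem 0.3 of \cite{AMN}, and also in the
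refinement of Theorem~\ref{thm:calabi} stated there as Corollary 6.8. The proofs of
\cite[Theorem 3.2 and Proposition 6.5]{AMN} treat the covering transformations as time-one maps
of commuting vector fields. In the example the first covering of that induction is
$E^4/\langle\sigma\rangle\to X$. Its covering transformation $\tau$ sends $dz_2$ to $-dz_2$, so
it is not even homotopic to the identity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Example~\ref{ex:S3} gives the assertion about $S_3$. In general, Kionke and Raimbault
\cite[\S3]{KR} show that every finite solvable group $H$ is the group of linear parts of a
poly-$\Z$ group $B$ of isometries acting freely, properly and cocompactly on some $\R^n$, $n>0$.
Let $\Lambda$ be the translation lattice of $B$. The group $\Pi=i\Lambda\rtimes B$ is poly-$\Z$,
it acts freely on $\C^n=\R^n\oplus i\R^n$, and its group of linear parts is $H$. The quotient $X$
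is covered by $\C^n/(\Lambda+i\Lambda)\cong(\C/\Z[i])^n$, so it is projective with $\kod(X)=0$.
Since $\Pi$ maps onto $\Z$, we have $b_1(X)>0$, so the flat manifold $X$ has a nonzero parallel
vector field. Proposition~\ref{prop:flat} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} J. Amor\'os, M. Manjar\'{\i}n and M. Nicolau, \emph{Deformations of K\"ahler
manifolds with nonvanishing holomorphic vector fields}, J. Eur. Math. Soc. \textbf{14} (2012),
997--1040; arXiv:0909.4690.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer,
2004.

\bibitem{Br} M. Brion, \emph{Some basic results on actions of non-affine algebraic groups},
Progr. Math. \textbf{278}, Birkh\"auser, 2010, 1--20; arXiv:math/0702518.

\bibitem{Cal} E. Calabi, \emph{On K\"ahler manifolds with vanishing canonical class}, in
Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 78--89.

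\bibitem{CL} J. Carrell and D. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds},
Invent. Math. \textbf{21} (1973), 303--309.

\bibitem{CGGN} B. Claudon, P. Graf, H. Guenancia and P. Naumann, \emph{K\"ahler spaces with zero
first Chern class: Bochner principle, Albanese map and fundamental groups}, arXiv:2008.13008.

\bibitem{CHL} B. Claudon, A. H\"oring and H.-Y. Lin, \emph{The fundamental group of compact
K\"ahler threefolds}, Geom. Topol. \textbf{23} (2019), 3233--3271.

\bibitem{Fu} A. Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent.
Math. \textbf{44} (1978), 225--258.

\bibitem{Hu} J. Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.

\bibitem{KR} S. Kionke and J. Raimbault, \emph{On geometric aspects of diffuse groups}, with an
appendix by N. Dunfield, Doc. Math. \textbf{21} (2016), 873--915; arXiv:1411.6449.

\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures,
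III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem{Lic} A. Lichnerowicz, \emph{Vari\'et\'es k\"ahl\'eriennes et premi\`ere classe de
Chern}, J. Differential Geom. \textbf{1} (1967), 195--223.

\bibitem{Li} D. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms
and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978,
140--186.

\bibitem{Man} M. Manjar\'{\i}n, \emph{Normal almost contact structures and non-K\"ahler compact
complex manifolds}, Indiana Univ. Math. J. \textbf{57} (2008); arXiv:math/0612503.

\bibitem{Mat} Y. Matsushima, \emph{Holomorphic Vector Fields on Compact K\"ahler Manifolds},
CBMS Regional Conf. Ser. in Math. \textbf{7}, Amer. Math. Soc., 1971.

\bibitem{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math.
\textbf{78} (1956), 401--443.

\bibitem{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology
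\textbf{9} (1970), 153--154.

\bibitem{Ue} K. Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex
Spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
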